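\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{definition}{Definition}[section]
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Leibniz equivalence of dg Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether two dg Lie algebras which are quasi-isomorphic
as dg Leibniz algebras are quasi-isomorphic as dg Lie algebras.
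We prove that they are if one of them has positive weights.
In particular, formal and coformal simply connected spaces are
determined rationally by the Leibniz algebras underlying their
Quillen models.
We show that the answer is negative in general:
there are infinitely many rational homotopy types of simply connected
closed manifolds whose Quillen models are all quasi-isomorphic as
dg Leibniz algebras.
The Leibniz algebra determines all higher Whitehead products,
but not the Betti numbers.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%

Let $\g$ and $\h$ be dg Lie algebras over a field of characteristic zero.
We call them {\em Lie equivalent} if they are joined by a zigzag
of quasi-isomorphisms of dg Lie algebras,
$$
\g\longleftarrow\bullet\longrightarrow\cdots
\longleftarrow\bullet\longrightarrow\h.
$$
If the intermediate terms are only required to be dg Leibniz algebras,
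so that their brackets need not be skewsymmetric,
we call $\g$ and $\h$ {\em Leibniz equivalent}.
This note concerns the following question.
$$
\text{\em Does Leibniz equivalence imply Lie equivalence?}
$$
For the Quillen models of simply connected spaces, it asks whether
the rational homotopy theory of Leibniz algebras,
developed by Livernet \cite{Liv}, separates
the ordinary rational homotopy types.
\medskip\\
\indent
The parallel question for commutative and associative algebras
has an affirmative answer.
The case of formality is due to Saleh \cite{Sa}, and the general case
to Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}.
The latter authors give a criterion for a morphism $P\to Q$ of
binary Koszul operads: if it has a retraction as a map of
infinitesimal $P$-bimodules, then $P^{!}$-algebras which are
quasi-isomorphic over $Q^{!}$ are quasi-isomorphic over $P^{!}$.
They know of one further example,
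that of Zinbiel and dendriform algebras.
Our question is the case of $\mathrm{Com}\to\mathrm{Zinb}$, and
to our knowledge it has not been treated.
The corresponding linear problem, the comparison of Lie and Leibniz
cohomology, was studied by Pirashvili \cite{Pi}.
The Leibniz cohomology of a semisimple Lie algebra with trivial
coefficients vanishes in positive degrees,
so one cannot expect a retraction at the level of operads.
\medskip\\
\indent
We give a positive and a negative answer.
The positive one is Theorem \ref{positive}.
Assume that $\g$ has an additional grading by positive weights.
Let $F=(F_{1},F_{2},\dots)$ be a strong homotopy (sh) Leibniz morphism
from $\g$ to $\h$. We put
$$
F^{\natural}_{n}(x_{1},\dots,x_{n}):=
\sum_{\tau\in S_{n}}(\pm)
\Big(\prod_{k=1}^{n}\frac{w_{\tau(k)}}{w_{\tau(1)}+\cdots+w_{\tau(k)}}\Big)
F_{n}(x_{\tau(1)},\dots,x_{\tau(n)}),
$$
where $w_{i}$ is the weight of $x_{i}$.
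We prove that $F^{\natural}$ is an sh {\em Lie} morphism.
Nothing is assumed about $\h$, and no finiteness or connectivity
is needed. Hence $\g$ is determined, among all dg Lie algebras,
by its Leibniz equivalence class.
The theorem rests on Lemma \ref{key}, which splits the projection
from the Leibniz chains to the Chevalley-Eilenberg chains
as a map of dg coalgebras.\\
\indent
The negative answer is Theorem \ref{negative}:
without weights the implication fails, even for simply connected
closed manifolds, and it fails in families with any number of
parameters. To obtain these families we substitute a cocycle for the
parameter in a deformation of a differential.
In Proposition \ref{gauge} we show that the resulting sh Leibniz
algebra depends only on the Leibniz cohomology class of the cocycle.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation and Assumptions}

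We work over a field $\K$ of characteristic zero, with $\K=\Q$
when spaces are mentioned.
Spaces are simply connected and of finite rational type.
Vector spaces are $\mathbb{Z}$-graded, differentials have degree $+1$,
and the Koszul sign rule is in force.
In an exponent of $-1$, a letter stands for its degree.\\
\indent
We write $TV=\K\oplus\bar{T}V$ and $SV=\K\oplus\bar{S}V$
for the tensor and the graded symmetric spaces over $V$,
and $\pi:TV\to SV$ for the projection.
A multilinear map is {\em symmetric} if it factors through $\pi$;
the induced map is denoted by the same letter.
Given a word $(x_{1},\dots,x_{n})$ and a subset $I$ of
$[n]:=\{1,\dots,n\}$, we denote by $x_{I}$ the subword indexed by $I$.
For a decomposition $[n]=I\sqcup J\sqcup\cdots$,
the Koszul sign of the rearrangement $(x_{I},x_{J},\dots)$
is $\e(I,J,\dots)$. That of a permutation $\tau$ is $\e(\tau)$.

\subsection{Sh Lie and sh Leibniz algebras (cf. \cite{AP,LV,U})}

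Both $TV$ and $SV$ are cocommutative coalgebras under
$$
\nabla(x_{1},\dots,x_{n}):=\sum_{I\sqcup J=[n]}\e(I,J)\,x_{I}\ot x_{J},
$$
and $\pi$ is a coalgebra map.
Let $\Delta:\bar{T}V\to\bar{T}V\ot\bar{T}V$ be the part of this sum
in which $I\neq\emptyset$ and $n\in J$. On $\bar{T}V$ we have
\begin{eqnarray}
\label{half}
\nabla x&=&x\ot 1+1\ot x+\Delta x+(12)\Delta x,\\
\label{zinb}
(1\ot\Delta)\Delta&=&\big((\Delta+(12)\Delta)\ot 1\big)\Delta.
\end{eqnarray}
The coalgebra $(\bar{T}V,\Delta)$ is cofree among the conilpotent
coalgebras satisfying (\ref{zinb}).
Thus a coderivation of it, or a morphism into it,
is determined by its projection to $V$, which is arbitrary.
The coderivation with projection $f\in\Hom(\bar{T}V,V)$ is
\begin{equation}\label{coder}
f^{c}(x_{1},\dots,x_{n})=\sum_{\emptyset\neq I\subset[n]}
\e(J',I,J'')(-1)^{f\,x_{J'}}\big(x_{J'},f(x_{I}),x_{J''}\big),
\end{equation}
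where $J'$ and $J''$ consist of the indices outside $I$
which are smaller and larger than $\max I$, respectively
(\cite{AP}, \cite[Section 4.1]{U}).
In words, the output takes the place of the last input.
We put $f^{c}(1):=0$.
Similarly, $D\in\Hom(SV,V)$ gives a coderivation of $SV$,
$$
D^{s}(x_{1}\cdots x_{n})=\sum_{I\sqcup J=[n]}\e(I,J)\,D(x_{I})\,x_{J}.
$$
Here a constant term $D(1)$ is allowed.
The commutators of coderivations induce Lie brackets
$$
[f,g]=fg^{c}-(-1)^{fg}gf^{c},\qquad
[D,E]=DE^{s}-(-1)^{DE}ED^{s}.
$$
If $f\in\Hom(\bar{T}V,V)$ is symmetric, then
\begin{equation}\label{proj}
\pi f^{c}=f^{s}\pi.
\end{equation}

\begin{definition}
An sh Leibniz algebra is a pair $(V,q)$, where $q\in\Hom(\bar{T}V,V)$
has degree $1$ and $[q,q]=0$.
It is an sh Lie algebra if $q$ is symmetric.
An sh Leibniz morphism is a dg coalgebra map
$(\bar{T}V,\Delta,q^{c})\to(\bar{T}V',\Delta,q'^{c})$.
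An sh Lie morphism is a map of coaugmented dg coalgebras
$(SV,\nabla,q^{s})\to(SV',\nabla,q'^{s})$.
\end{definition}

With this convention a dg Lie or dg Leibniz algebra $\g$
corresponds to $V=\g[1]$.
A morphism $F$ of either kind is given by its components
$F_{n}:V^{\ot n}\to V'$.
It is a {\em quasi-isomorphism} if $F_{1}$ is one.\\
\indent
The components of an sh Lie morphism $\Phi$ also define
an sh Leibniz morphism $F$.
Indeed, $\pi F=\Phi\pi$, since both are coalgebra maps into $SV'$
with the same projection. By (\ref{proj}) the projection of
$q'^{c}F-Fq^{c}$ vanishes, and so this map is zero.\\
\indent
We use the following standard facts.
\begin{itemize}
\item
Two dg Lie (resp.\ dg Leibniz) algebras are joined by a zigzag of
quasi-isomorphisms if and only if there is an sh Lie
(resp.\ sh Leibniz) quasi-isomorphism between them,
and the latter can be taken in either direction
(\cite[Sections 10.4 and 11.4]{LV}).
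We define Lie and Leibniz equivalence of sh Lie algebras
by the existence of such quasi-isomorphisms.
Every sh Lie algebra is Lie equivalent to a dg Lie algebra.
A quasi-isomorphism between minimal algebras ($q_{1}=0$)
is an isomorphism.
\item
The minimal Sullivan model of a space $X$ is the dual of $(SV,q^{s})$
for a minimal sh Lie algebra $V$ on $\pi_{*}(X)\ot\Q$,
and $V$ is Lie equivalent to the Quillen model of $X$.
Maps of rational spaces are represented by sh Lie morphisms,
each such morphism represents a map, and its linear part is the
induced map of homotopy groups (\cite{FHT,Maj}).
\end{itemize}
Two spaces are called Leibniz equivalent if their Quillen models are.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
An sh Lie algebra $(V,q)$ has positive weights if
$V=\bigoplus_{w\ge 1}V_{w}$ as a graded vector space and
$$
q(V_{w_{1}},\dots,V_{w_{n}})\subset V_{w_{1}+\cdots+w_{n}}
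\qquad(n\ge 1).
$$
\end{definition}

For positive integers $w_{1},\dots,w_{n}$ we put
$$
p(w_{1},\dots,w_{n}):=\prod_{k=1}^{n}\frac{w_{k}}{w_{1}+\cdots+w_{k}}.
$$
Define $\sigma:SV\to TV$ by $\sigma(1):=1$ and,
for $x_{i}\in V_{w_{i}}$,
\begin{equation}\label{sigma}
\sigma(x_{1}\cdots x_{n}):=\sum_{\tau\in S_{n}}\e(\tau)\,
p(w_{\tau(1)},\dots,w_{\tau(n)})\,(x_{\tau(1)},\dots,x_{\tau(n)}).
\end{equation}
Our first result is the following.

\begin{theorem}\label{positive}
Let $V$ and $V'$ be sh Lie algebras, and assume that $V$ has
positive weights. For every sh Leibniz morphism $F:V\to V'$, the maps
$$
F^{\natural}_{n}:=F_{n}\circ\sigma
$$
are the components of an sh Lie morphism.
One has $F^{\natural}_{1}=F_{1}$, and $F^{\natural}=F$ if $F$
is already an sh Lie morphism.
In particular, $V$ and $V'$ are Leibniz equivalent
if and only if they are Lie equivalent.
\end{theorem}

The proof is in the next section.
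We first draw some consequences.

\begin{corollary}\label{formality}
Let $\g$ be a dg Lie algebra such that the graded Lie algebra $H(\g)$
admits positive weights. Then $\g$ is formal if and only if it is formal
as a dg Leibniz algebra.
This applies if $H(\g)$ is concentrated in positive degrees,
or in negative degrees, or is abelian.
\end{corollary}
\begin{proof}
Take $V=H(\g)[1]$. In the first two cases the absolute value of the degree
is a weight. In the third case we give every element weight $1$.
\end{proof}

\begin{corollary}
Let $X$ be a formal or a coformal space.
Every space which is Leibniz equivalent to $X$
has the rational homotopy type of $X$.
\end{corollary}
\begin{proof}
The coformal case is Corollary \ref{formality}.
A formal space has a Lie model which is free on the shifted reduced
homology, with the quadratic differential dual to the cup product.
Give the generators coming from $H_{w}(X)$ the weight $w$.
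\end{proof}

The theorem also says something about spaces without weights.
Let $P$ be the fat wedge of $k\ge 2$ simply connected spheres,
that is, their product without its top cell,
and let $\mu\in\pi_{*}(P)$ be the attaching map of that cell.
The rational {\em higher Whitehead product} $[a_{1},\dots,a_{k}]$
in $X$ is the set of classes $g_{*}\mu$, where $g:P\to X_{\Q}$ runs over
the maps which restrict to $a_{1},\dots,a_{k}$ on the spheres.

\begin{corollary}\label{whitehead}
If $X$ and $Y$ are Leibniz equivalent, there is an isomorphism
$\phi:\pi_{*}(X)\ot\Q\to\pi_{*}(Y)\ot\Q$ such that, for all $k$
and all homogeneous $a_{i}$,
$$
\phi[a_{1},\dots,a_{k}]=[\phi a_{1},\dots,\phi a_{k}].
$$
\end{corollary}
\begin{proof}
Let $F$ be an sh Leibniz isomorphism between the minimal models,
and put $\phi:=F_{1}$.
The space $P$ has a free Lie model on generators $u_{I}$,
$\emptyset\neq I\subsetneq[k]$, in which $du_{I}$ is a combination of
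the brackets $[u_{J},u_{I\setminus J}]$ (\cite[Chapter V]{Ta}).
It has positive weights, $u_{I}$ being of weight $|I|$.
If a morphism $G$ from this model represents $g:P\to X_{\Q}$,
then $(FG)^{\natural}$ represents a map $g':P\to Y_{\Q}$ with
$g'_{*}=\phi g_{*}$. This gives one inclusion,
and $F^{-1}$ gives the other.
\end{proof}

Our second result shows that the weights cannot be dropped.

\begin{theorem}\label{negative}
For each $r\ge 1$ there are simply connected closed smooth manifolds
$M_{c}$, $c\in\Q^{r}$, of dimension $208r+207$,
with the following properties.\\
(I) All the $M_{c}$ are Leibniz equivalent.\\
(II) $b_{208}(M_{c})=b_{208}(M_{0})-1$ for $c\neq 0$.\\
(III) For $c\neq 0$ the rational homotopy type of $M_{c}$ depends only
on the point $[c]\in\mathbb{P}^{r-1}(\Q)$,
and each type occurs for only finitely many points.
\end{theorem}

For $r=2$ we obtain infinitely many rational homotopy types in one
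Leibniz equivalence class. By Corollary \ref{whitehead}, no higher
Whitehead product distinguishes them.
The theorem is proved in Section 5. There we also show that
nilpotence of $H(\g)$ is not enough for Corollary \ref{formality}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{positive}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The usual symmetrization, with all coefficients equal to $1/n!$,
is a coalgebra section of $\pi$, but in general it is not a chain map.
The coefficients in (\ref{sigma}) repair this.

\begin{lemma}\label{key}
Let $V=\bigoplus_{w\ge 1}V_{w}$, and let $f\in\Hom(\bar{T}V,V)$
be symmetric and weight preserving. Then
$$
\pi\sigma=1,\qquad
\nabla\sigma=(\sigma\ot\sigma)\nabla,\qquad
f^{c}\sigma=\sigma f^{s}.
$$
\end{lemma}

We postpone the proof to Section 6, and look here at the first
nontrivial case of the last identity.
Let $f$ be binary, and let $x,y,z$ be even and of weight $1$.
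Then $\sigma(xyz)$ is the average of the six orderings.
In two of them $z$ is last. So, by (\ref{coder}),
the terms of $f^{c}\sigma(xyz)$ which contain $f(x,y)$ are
$$
\frac{1}{3}\big(f(x,y),z\big)+\frac{2}{3}\big(z,f(x,y)\big).
$$
This is $\sigma(f(x,y)z)$, because $f(x,y)$ has weight $2$.

\begin{proof}[Proof of Theorem \ref{positive}]
Extend $F$ to $TV$ by $F(1):=1$.
It commutes with $\Delta$, hence with $\nabla$ by (\ref{half}).
By Lemma \ref{key} the composite
$$
\Phi:\ SV\overset{\sigma}{\longrightarrow}TV
\overset{F}{\longrightarrow}TV'
\overset{\pi}{\longrightarrow}SV'
$$
is a map of coaugmented coalgebras.
From (\ref{proj}) and the lemma, applied to $f=q$, we get
$$
q'^{s}\Phi=\pi q'^{c}F\sigma=\pi Fq^{c}\sigma=\Phi q^{s}.
$$
Thus $\Phi$ is an sh Lie morphism, and its components are $F_{n}\sigma$.
The map $\sigma$ is the identity on $V$, so $F^{\natural}_{1}=F_{1}$.
If $F_{n}$ is symmetric, then $F^{\natural}_{n}=F_{n}$, since $\pi\sigma=1$.
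Finally, if $V$ and $V'$ are Leibniz equivalent, we choose a
quasi-isomorphism $F$ with source $V$. Then $F^{\natural}$ is an
sh Lie quasi-isomorphism. The converse was seen in Section 2.2.
\end{proof}

\begin{remark}
A homotopy between two morphisms is a morphism into $V'\ot\K[s,ds]$
which gives them at $s=0$ and $s=1$.
The operation $\natural$ commutes with these evaluations.
So, if $V$ has positive weights, two sh Lie morphisms from $V$
which are homotopic as sh Leibniz morphisms
are homotopic as sh Lie morphisms.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformation theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(V,q)$ be an sh Lie algebra. We consider the graded duals
$$
A:=\Hom(SV,\K)\ \subset\ B:=\Hom(TV,\K).
$$
They are commutative dg algebras under
$$
\beta\gamma:=(\beta\ot\gamma)\nabla,\qquad
d\beta:=-(-1)^{\beta}\beta q^{c}.
$$
The first is the Chevalley-Eilenberg algebra of $V$,
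and the second computes the Leibniz cohomology of $V$.
The ideals of functionals vanishing at $1$ are denoted by
$A^{+}$ and $B^{+}$.

\subsection{Twisted products}

Let $U$ be another graded vector space. Let
$$
\rho:T(V\oplus U)\to TV\ot SU
$$
be the map which moves the letters from $U$ to the right, with the
Koszul sign, and then forgets their order.
We extend $q$ to $\bar{T}(V\oplus U)$ by zero on the words
containing a letter from $U$.
Call a pair $\beta\in B$, $D\in\Hom(SU,U)$ {\em admissible}
if $\beta(1)=0$ or $D(1)=0$. For such a pair we define
$$
N(\beta,D):=(\beta\ot D)\rho:\ \bar{T}(V\oplus U)\to U.
$$

\begin{lemma}\label{bracket}
For admissible pairs $(\beta,D)$ and $(\gamma,E)$,
\begin{eqnarray*}
[q,N(\beta,D)]&=&N(d\beta,D),\\
{[}N(\beta,D),N(\gamma,E)]&=&(-1)^{D\gamma}N(\beta\gamma,[D,E]).
\end{eqnarray*}
\end{lemma}
\begin{proof}
Put $\hat{\gamma}:=(\gamma\ot 1)\nabla:TV\to TV$. We have
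\begin{equation}\label{rho}
\rho\,q^{c}=(q^{c}\ot 1)\rho,\qquad
\rho\,N(\gamma,E)^{c}=(\hat{\gamma}\ot E^{s})\rho.
\end{equation}
For the first identity, only sets $I$ of letters from $V$ contribute to
(\ref{coder}), and $\rho$ keeps the order of these letters.
For the second, the output lies in $U$, so $\rho$ forgets its position.
The sum over $I$ then splits into a sum over sets of letters from $V$,
which gives $\hat{\gamma}$, and a sum over sets of letters from $U$,
which gives $E^{s}$. The missing term $I=\emptyset$ is zero
by admissibility.\\
\indent
Every word in the image of $N(\beta,D)^{c}$ has a letter from $U$, so
$qN(\beta,D)^{c}=0$. By (\ref{rho}),
$N(\beta,D)q^{c}=(-1)^{D}N(\beta q^{c},D)$.
These two equalities give the first formula.
Since $\beta\circ\hat{\gamma}=\beta\gamma$, we also get
$$
N(\beta,D)N(\gamma,E)^{c}=(-1)^{D\gamma}N(\beta\gamma,DE^{s}).
$$
The second formula follows, because $B$ is graded commutative.
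\end{proof}

Now let $(U,\delta_{0})$ be an sh Lie algebra, and let $t$ be a parameter
of even degree $n$. We take a series
$\delta_{t}=\sum_{i\ge 0}t^{i}\delta_{i}$,
where $\delta_{i}\in\Hom(SU,U)$ has degree $1-in$, such that
\begin{equation}\label{mc}
\sum_{i+j=m}[\delta_{i},\delta_{j}]=0\qquad(m\ge 0).
\end{equation}
For $i\ge 1$ the map $\delta_{i}$ may have a constant term.
Given a cocycle $\eta\in A^{+}$ of degree $n$, we substitute it for $t$:
$$
\pa_{\eta}:=q+\sum_{i\ge 0}N(\eta^{i},\delta_{i}).
$$
The sum is finite on each word, since $\eta^{i}$ vanishes on words of
length less than $i$. The map $\pa_{\eta}$ is symmetric,
and $[\pa_{\eta},\pa_{\eta}]=0$ by Lemma \ref{bracket} and (\ref{mc}).
So $(V\oplus U,\pa_{\eta})$ is an sh Lie algebra.

\begin{proposition}\label{gauge}
Let $\eta,\eta'\in A^{+}$ be cocycles of degree $n$ which are
cohomologous in $B$. Then $(V\oplus U,\pa_{\eta})$ and
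$(V\oplus U,\pa_{\eta'})$ are isomorphic as sh Leibniz algebras.
\end{proposition}

We carry a gauge transformation to the coderivations of the tensor
coalgebra by a Lie algebra map, and integrate it there.
This technique is used for higher derived brackets by Uchino
\cite[Lemma 4.2 and Proposition 5.1]{U}.

\begin{proof}
Write $\eta'-\eta=d\theta$. The element $\theta$ is odd,
so it lies in $B^{+}$. We put
$$
\eta_{s}:=\eta+s\,d\theta,\qquad
\pa_{s}:=\pa_{\eta_{s}},\qquad
\Xi_{s}:=\sum_{j\ge 1}j\,N(\theta\eta_{s}^{j-1},\delta_{j}).
$$
Then $\Xi_{s}$ has degree $0$, and Lemma \ref{bracket} gives
$$
[\pa_{s},\Xi_{s}]=\sum_{j\ge 1}j\,N(\eta_{s}^{j-1}d\theta,\delta_{j})
-\sum_{m\ge 1}N\Big(\theta\eta_{s}^{m-1},
\sum_{i+j=m}j[\delta_{i},\delta_{j}]\Big).
$$
The bracket of odd elements is symmetric, so the inner sum is $m/2$
times the left side of (\ref{mc}). Therefore
\begin{equation}\label{flow}
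\frac{d}{ds}\pa_{s}=[\pa_{s},\Xi_{s}].
\end{equation}
The coderivation $\Xi_{s}^{c}$ lowers the number of letters from $V$.
Hence the equation
$$
\frac{d}{ds}G_{s}=-\Xi_{s}^{c}G_{s},\qquad G_{0}=1,
$$
has a solution which is polynomial in $s$ on each word,
and $G_{s}-1$ is locally nilpotent. In particular $G_{s}$ is invertible.
A polynomial solution of a linear differential equation
is determined by its value at $s=0$.
Now $\Delta G_{s}$ and $(G_{s}\ot G_{s})\Delta$ both solve
$$
\frac{d}{ds}Y=-(\Xi_{s}^{c}\ot 1+1\ot\Xi_{s}^{c})Y,
$$
so they are equal. By (\ref{flow}), $\pa_{s}^{c}G_{s}$ and
$G_{s}\pa_{\eta}^{c}$ both solve $dY/ds=-\Xi_{s}^{c}Y$,
so they are equal too. Thus $G_{1}$ is the required isomorphism.
\end{proof}

\begin{example}\label{principal}
Let $U=\K e$ with $e$ of degree $1-n$. Let $\delta_{1}$ be the constant
$e$, and let the other $\delta_{i}$ be zero.
We denote $(V\oplus U,\pa_{\eta})$ by $V_{\eta}$.
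Its Chevalley-Eilenberg algebra is
$$
A\ot\Lambda(u),\qquad |u|=n-1,\qquad du=\eta.
$$
If $\eta$ is exact in $B$, then $V_{\eta}$ and $V_{0}$ are isomorphic
as sh Leibniz algebras.
\end{example}

\subsection{Classes which vanish in Leibniz cohomology}

From now on $A$ is a minimal Sullivan algebra on finitely many generators.
Let $\Omega_{A}$ be its dg module of K\"ahler differentials,
and let $\kappa:A\to\Omega_{A}$ be the universal derivation,
of degree $0$. We put
$$
Z^{n}(A):=\ker\big(\kappa:H^{n}(A)\to H^{n}(\Omega_{A})\big),\qquad n>0.
$$
By a {\em closed derivation} we mean a derivation of degree $0$
which commutes with the differentials.
Every closed derivation from $A$ to a dg $A$-module is the composite of
$\kappa$ and a map of dg modules. Therefore
\begin{equation}\label{kill}
\text{every closed derivation induces the zero map on }Z^{n}(A).
\end{equation}
For ordinary Lie algebras, the factorization behind the next lemma
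is found in \cite{Pi}. The product in its proof is Loday's cup
product \cite{Lo}.

\begin{lemma}\label{dies}
Every class in $Z^{n}(A)$ vanishes in $H^{n}(B)$.
\end{lemma}
\begin{proof}
For $\beta,\gamma\in B^{+}$ put
$\beta\succ\gamma:=(\beta\ot\gamma)\Delta$.
The differential is a derivation of $\succ$.
Eqs.\ (\ref{zinb}) and (\ref{half}) say that
$$
\beta\succ(\gamma\succ\zeta)=(\beta\gamma)\succ\zeta,\qquad
\beta\gamma=\beta\succ\gamma+(-1)^{\beta\gamma}\gamma\succ\beta.
$$
By the first identity, $B^{+}$ is a dg $A$-module,
with $A^{+}$ acting by $\succ$.
By the second, the map $A\to B^{+}$ which is zero on $\K$ and is the
inclusion on $A^{+}$ is a closed derivation into this module.
Now apply (\ref{kill}).
\end{proof}

\begin{lemma}\label{top}
Assume that $H(A)$ satisfies Poincar\'e duality, with fundamental class
$[\omega]\in H^{n}(A)$, $n>0$.
If every closed derivation $A\to A$ kills $[\omega]$,
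then $[\omega]\in Z^{n}(A)$.
\end{lemma}
\begin{proof}
Choose a chain map $\int:A\to\K[-n]$ with $\int\omega=1$.
By duality, $a\mapsto\int a\cdot(-)$ is a quasi-isomorphism of dg modules
$A\to\Hom(A,\K[-n])$.
The module $\Omega_{A}$ is semifree, since $A$ is a Sullivan algebra.
So we get a quasi-isomorphism
$$
\Hom_{A}(\Omega_{A},A)\to\Hom(\Omega_{A},\K[-n]).
$$
Thus each linear form on $H^{n}(\Omega_{A})$ is induced by $\int\circ\,\psi$
for some map of dg modules $\psi:\Omega_{A}\to A$.
Its value on $[\kappa\omega]$ is zero, because $\psi\kappa$ is a
closed derivation. Hence $[\kappa\omega]=0$.
\end{proof}

\begin{lemma}\label{finite}
The group $\Aut(A)$ acts on $Z^{n}(A)$ through a finite quotient.
\end{lemma}
\begin{proof}
The subspace $Z^{n}(A)$ is stable, by naturality.
Since $A$ is finitely generated, $\Aut(A)$ is a linear algebraic group,
and its Lie algebra consists of the closed derivations of $A$.
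By (\ref{kill}) the identity component acts trivially on $Z^{n}(A)$.
\end{proof}

\begin{example}
Dixmier and Lister \cite{DL} found an $8$-dimensional nilpotent
Lie algebra $\mathfrak{n}$ all of whose derivations are nilpotent.
Let $V=\mathfrak{n}[1]$, and let $\omega$ be a volume form.
A derivation acts on $\omega$ by its trace, up to sign, hence by zero.
So $V_{\omega}$ is Leibniz equivalent to $V_{0}$,
by Lemmas \ref{top}, \ref{dies} and Example \ref{principal}.
They are not Lie equivalent, since their Chevalley-Eilenberg cohomologies
in degree $7$ have different dimensions.
Now $V_{0}$ is the cohomology Lie algebra of $V_{\omega}$.
Hence a dg Lie model of $V_{\omega}$ is formal as a dg Leibniz algebra
but not as a dg Lie algebra, although its cohomology is
finite dimensional and nilpotent.
\end{example}

\subsection{Proof of Theorem \ref{negative}}

We use a Sullivan algebra of Arkowitz and Lupton \cite{AL}.
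(Algebras of this kind also serve as counterexamples in the study of the
Connes operator on free loop spaces; see \cite{KNWY}.)
Let $C:=\Lambda(x_{1},x_{2},y_{1},y_{2},y_{3},z)$,
with generators of degrees $8,10,33,35,37,119$, and
\begin{gather*}
dx_{1}=dx_{2}=0,\qquad
dy_{1}=x_{1}^{3}x_{2},\qquad
dy_{2}=x_{1}^{2}x_{2}^{2},\qquad
dy_{3}=x_{1}x_{2}^{3},\\
dz=R+x_{1}^{15}+x_{2}^{12},\qquad
R:=x_{1}^{4}(x_{2}y_{1}-x_{1}y_{2})(x_{2}y_{2}-x_{1}y_{3}).
\end{gather*}
The factors of $R$ are cocycles, so $d^{2}=0$.
The polynomials $dy_{i}$ and $x_{1}^{15}+x_{2}^{12}$ have no common
complex zero but the origin. Hence $H(C)$ is finite dimensional,
and satisfies Poincar\'e duality in dimension
$$
(33+35+37+119)-(7+9)=208
$$
(\cite[Sections 32 and 38]{FHT}). Let $\omega$ represent the fundamental class.

\begin{claim}\label{AL}
$[\omega]\in Z^{208}(C)$.
\end{claim}
\begin{proof}
Let $\xi$ be a closed derivation of $C$.
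For reasons of degree, it multiplies each $x_{i}$ and $y_{i}$ by a scalar.
If the scalars for $x_{1},x_{2}$ are $a,b$, then those for
$y_{1},y_{2},y_{3}$ are $3a+b$, $2a+2b$, $a+3b$,
and $\xi R=(9a+5b)R$.
The product $y_{1}y_{2}y_{3}$ has degree $119-14$, and $C^{14}=0$. So
$$
\xi z=kz+\sum_{i}P_{i}(x_{1},x_{2})y_{i}
$$
for a scalar $k$ and polynomials $P_{i}$.
The differential of the last sum is a polynomial divisible by $x_{1}x_{2}$.
We compare the coefficients of $R$, $x_{1}^{15}$ and $x_{2}^{12}$
in $\xi dz=d\xi z$, and find
$$
k=9a+5b=15a=12b.
$$
Thus $a=b=k=0$, and $\xi^{2}=0$.
So $\xi$ acts by zero on the line $H^{208}(C)$,
and Lemma \ref{top} applies.
\end{proof}

Let $V$ be the minimal sh Lie algebra with Chevalley-Eilenberg algebra
$A:=C^{\ot r}$. Let $\omega_{i}$ be the copy of $\omega$ in the $i$th factor.
For $c\in\Q^{r}$ we put
$$
\eta_{c}:=c_{1}\omega_{1}+\cdots+c_{r}\omega_{r},\qquad
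A_{c}:=\big(A\ot\Lambda(u),\ du=\eta_{c}\big).
$$
This is a simply connected minimal Sullivan algebra on finitely many
generators, with finite dimensional cohomology.
So it satisfies Poincar\'e duality, in dimension $208r+207$.
By the theorem of Barge and Sullivan (\cite{Ba}, \cite[Theorem 13.2]{Su}),
a simply connected rational Poincar\'e duality space of odd dimension at
least $5$ has the rational homotopy type of a simply connected closed
smooth manifold. Let $M_{c}$ be such a manifold for $A_{c}$.
\medskip\\
\noindent\textbf{(I)}
By Claim \ref{AL} and naturality, $[\eta_{c}]\in Z^{208}(A)$.
By Lemma \ref{dies} and Example \ref{principal}, the model $V_{\eta_{c}}$
of $M_{c}$ is isomorphic to $V_{0}$ as an sh Leibniz algebra.
\medskip\\
\noindent\textbf{(II)}
Since $H^{1}(A)=0$, the Gysin sequence gives
$$
H^{208}(A_{c})=H^{208}(A)/\Q[\eta_{c}].
$$
The classes $[\omega_{i}]$ are linearly independent,
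so $[\eta_{c}]\neq 0$ for $c\neq 0$.
\medskip\\
\noindent\textbf{(III)}
Rescaling $u$ shows that $A_{c}$ depends only on $[c]$, up to isomorphism.
Suppose that $M_{c}$ and $M_{c'}$ have the same rational homotopy type,
so that there is an isomorphism $\phi:A_{c}\to A_{c'}$.
In both algebras, $A$ is the subalgebra generated by the elements of degree
less than $207$. Hence $\phi$ restricts to an automorphism of $A$,
and $\phi u=\lambda u+v$ with $\lambda\in\Q^{\times}$, $v\in A$.
Applying $d$, we get
$$
\phi[\eta_{c}]=\lambda[\eta_{c'}].
$$
By Lemma \ref{finite} the orbit of $[\eta_{c}]$ under $\Aut(A)$ is finite.
So, for given $c$, there are only finitely many possibilities for $[c']$.
This proves Theorem \ref{negative}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{key}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We interpret $\sigma$ as the expected value of a random ordering.
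A {\em clock of weight $w$} is a random variable $\chi$ with values
in $[0,1]$ such that
$$
\mathrm{Prob}(\chi\le a)=a^{w}\qquad(0\le a\le 1).
$$
Independent clocks are almost surely distinct.

\begin{claim}\label{clock}
Let $\chi_{1},\dots,\chi_{n}$ be independent clocks of weights
$w_{1},\dots,w_{n}$. Then $\max_{i}\chi_{i}$ is a clock of weight
$w_{1}+\cdots+w_{n}$, and
$$
\mathrm{Prob}(\chi_{1}<\cdots<\chi_{n}\le a)
=p(w_{1},\dots,w_{n})\,a^{w_{1}+\cdots+w_{n}}.
$$
\end{claim}
\begin{proof}
The first assertion follows from independence.
By induction on $n$, the probability in the second is
$$
\int_{0}^{a}p(w_{1},\dots,w_{n-1})\,b^{w_{1}+\cdots+w_{n-1}}\,
w_{n}b^{w_{n}-1}\,db,
$$
which has the stated value.
\end{proof}

This law on orderings is the classical one of Luce and Plackett \cite{Pl}.
The numbers $p$ are iterated integrals, and the second identity of
Lemma \ref{key} is a case of the shuffle relation for such
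integrals \cite{Ch}. Dually, it is related to the fact that an integration
operator turns a commutative algebra into a Zinbiel algebra \cite{Ag}.
We prove the three identities together.\\
\indent
For homogeneous $y_{1},\dots,y_{m}\in V$ and distinct real numbers
$a_{1},\dots,a_{m}$, we define the {\em sorted word}
$$
\big\langle(y_{1},a_{1}),\dots,(y_{m},a_{m})\big\rangle
:=\e(\tau)\,(y_{\tau(1)},\dots,y_{\tau(m)}),
$$
where $a_{\tau(1)}<\cdots<a_{\tau(m)}$.
It is graded symmetric in the pairs $(y_{i},a_{i})$.
If the $\chi_{i}$ are independent clocks, and $\chi_{i}$ has the same
weight as $y_{i}$, then Claim \ref{clock} gives
\begin{equation}\label{expect}
\sigma(y_{1}\cdots y_{m})=
\mathbb{E}\big\langle(y_{1},\chi_{1}),\dots,(y_{m},\chi_{m})\big\rangle.
\end{equation}
All the expectations below are finite sums over orderings, with rational
coefficients. So they make sense over $\K$.\\
\indent
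Fix homogeneous elements $x_{i}\in V_{w_{i}}$ and independent clocks
$\chi_{i}$ of weights $w_{i}$, for $i\in[n]$.
For $I\subset[n]$ let $\langle I\rangle$ be the sorted word of
the pairs $(x_{i},\chi_{i})$, $i\in I$.
If $I\neq\emptyset$, put $\chi_{I}:=\max_{i\in I}\chi_{i}$.

\begin{claim}\label{pointwise}
Whenever the $\chi_{i}$ are distinct,
\begin{eqnarray}
\label{p1}
\pi\langle[n]\rangle&=&x_{1}\cdots x_{n},\\
\label{p2}
\nabla\langle[n]\rangle&=&
\sum_{I\sqcup J=[n]}\e(I,J)\,\langle I\rangle\ot\langle J\rangle,\\
\label{p3}
f^{c}\langle[n]\rangle&=&
\sum_{\substack{I\sqcup J=[n]\\ I\neq\emptyset}}\e(I,J)\,
\big\langle(f(x_{I}),\chi_{I}),(x_{j},\chi_{j})_{j\in J}\big\rangle.
\end{eqnarray}
\end{claim}
\begin{proof}
Both sides of each identity are graded symmetric in the pairs
$(x_{i},\chi_{i})$. For the right side of (\ref{p3}) this uses the symmetry
of $f$. So we may assume $\chi_{1}<\cdots<\chi_{n}$.
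Then (\ref{p1}) and (\ref{p2}) are the definitions of $\pi$ and $\nabla$.
In (\ref{p3}) we have $\chi_{I}=\chi_{\max I}$.
With $J=J'\sqcup J''$ as in (\ref{coder}), the term indexed by $I$ is
$$
\e(I,J)(-1)^{(f+x_{I})x_{J'}}\big(x_{J'},f(x_{I}),x_{J''}\big).
$$
Since $\e(I,J)(-1)^{x_{I}x_{J'}}=\e(J',I,J'')$,
this is the corresponding term of (\ref{coder}).
\end{proof}

We now take expectations and use (\ref{expect}).
\medskip\\
\noindent\textbf{(I)}
Eq.\ (\ref{p1}) gives $\pi\sigma=1$.
\medskip\\
\noindent\textbf{(II)}
In (\ref{p2}) the words $\langle I\rangle$ and $\langle J\rangle$ depend on
disjoint sets of clocks, so they are independent. Hence
$$
\nabla\sigma(x_{1}\cdots x_{n})
=\sum_{I\sqcup J=[n]}\e(I,J)\,\sigma(x_{I})\ot\sigma(x_{J})
=(\sigma\ot\sigma)\nabla(x_{1}\cdots x_{n}).
$$
\noindent\textbf{(III)}
In (\ref{p3}) the variable $\chi_{I}$ is independent of the $\chi_{j}$, $j\in J$.
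By Claim \ref{clock} it is a clock of weight $\sum_{i\in I}w_{i}$.
This is also the weight of $f(x_{I})$, because $f$ preserves weights.
So (\ref{expect}) applies to each term, and
$$
f^{c}\sigma(x_{1}\cdots x_{n})
=\sum_{\substack{I\sqcup J=[n]\\ I\neq\emptyset}}
\e(I,J)\,\sigma\big(f(x_{I})\,x_{J}\big)
=\sigma f^{s}(x_{1}\cdots x_{n}).
$$
This proves Lemma \ref{key}.

\begin{thebibliography}{99}

\bibitem{Ag}
M. Aguiar. Pre-Poisson algebras.
Lett. Math. Phys. 54 (2000).

\bibitem{AP}
M. Ammar and N. Poncin.
Coalgebraic approach to the Loday infinity category, stem differential
for $2n$-ary graded and homotopy algebras.
Ann. Inst. Fourier 60 (2010).

\bibitem{AL}
M. Arkowitz and G. Lupton.
Rational obstruction theory and rational homotopy sets.
Math. Z. 235 (2000).

\bibitem{Ba}
J. Barge.
Structures diff\'erentiables sur les types d'homotopie rationnelle
simplement connexes.
Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

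\bibitem{CPRW}
R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra.
Lie, associative and commutative quasi-isomorphism.
arXiv:1904.03585.

\bibitem{Ch}
K.-T. Chen. Iterated path integrals.
Bull. Amer. Math. Soc. 83 (1977).

\bibitem{DL}
J. Dixmier and W. G. Lister.
Derivations of nilpotent Lie algebras.
Proc. Amer. Math. Soc. 8 (1957).

\bibitem{FHT}
Y. F\'elix, S. Halperin and J.-C. Thomas.
Rational homotopy theory.
Graduate Texts in Math. 205, Springer (2001).

\bibitem{KNWY}
K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi.
A reduction of the string bracket to the loop product.
arXiv:2109.10536.

\bibitem{Liv}
M. Livernet. Rational homotopy of Leibniz algebras.
Manuscripta Math. 96 (1998).

\bibitem{Lo}
J.-L. Loday.
Cup-product for Leibniz cohomology and dual Leibniz algebras.
Math. Scand. 77 (1995), 189--196.

\bibitem{LV}
J.-L. Loday and B. Vallette. Algebraic operads.
Grundlehren Math. Wiss. 346, Springer (2012).

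\bibitem{Maj}
M. Majewski. Rational homotopical models and uniqueness.
Mem. Amer. Math. Soc. 143 (2000).

\bibitem{Pi}
T. Pirashvili. On Leibniz homology.
Ann. Inst. Fourier 44 (1994).

\bibitem{Pl}
R. L. Plackett. The analysis of permutations.
Appl. Statist. 24 (1975).

\bibitem{Sa}
B. Saleh.
Non-commutative formality implies commutative and Lie formality.
arXiv:1609.02540.

\bibitem{Su}
D. Sullivan. Infinitesimal computations in topology.
Publ. Math. IH\'ES 47 (1977).

\bibitem{Ta}
D. Tanr\'e.
Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan.
Lecture Notes in Math. 1025, Springer (1983).

\bibitem{U}
K. Uchino. Derived brackets and sh Leibniz algebras.
J. Pure Appl. Algebra 215 (2011).

\end{thebibliography}
\end{document}
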